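\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\bf A Dimension-Free Invariance Principle for\\ Quickest Detection and Sequential Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par\leftskip=2cm\rightskip=2cm\footnotesize

Suppose that $n$ streams of independent observations are being monitored, and that at an unobservable time an unknown group of them switches to a new law, with a log-likelihood ratio of order $\eps$ per observation. For Brownian streams the optimal alarm was found in \cite{EMP}. We prove that the Brownian model governs every problem of this kind, however large $n$ may be. Any sequential procedure with $A$ possible outcomes can be carried from the data to Brownian motion, or back, in such a way that the drifts change by a factor $1+O(\sqrt{\eps\log A})$ and the probability of each outcome under each scenario grows by at most such a factor. The constants are universal. The condition $\eps\log A\to0$ cannot be weakened. It follows that the Bayes risk of \cite{EMP} approximates the optimal risk for non-Gaussian streams uniformly in the dimension, and that a slight enlargement of the Brownian stopping set is nearly optimal for them. We extend the principle to Poisson observations with arbitrary families of nearby intensities, and the approximation of the risk to independent observations with any finite number of nearby post-change laws. The proofs rest on a class of self-concordant functions which is invariant under a smoothed backward induction.

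\par}

\section{Introduction}

Picture $n$ sensors, each reporting independent observations with law $P$, until at an unobservable time $\theta$ some $k$ of them switch to a nearby law $Q$. One wants to raise an alarm soon after $\theta$ and rarely before it. If the sensors report Brownian motions that acquire a drift, the Bayesian version of this problem has an exact solution. It is due to Shiryaev \cite{Sh1} for one sensor, to Ernst and Peskir \cite{EP} for $k=1$, and to Ernst, Mei and Peskir \cite{EMP} in general. Actual sensors report bits, counts or waiting times. The aim of this paper is to show that the Brownian solution applies to them as well, with an error that does not depend on $n$ or $k$.

Much of the value of exact Brownian solutions comes from the belief that they describe all problems with weak signals (see \cite{Che} and \cite{PoS}). For a fixed number of alternatives this belief is supported by the invariance principle. The stopping problem of \cite{EMP}, however, has dimension $N=\binom nk$, which soon exceeds the number of observations that will ever be taken. A good rule then responds to rare configurations of very many likelihood ratios, and has to keep very small error probabilities under control. Weak convergence gives no information about either matter.

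Limit theorems for sequential procedures, in the spirit of Le Cam \cite{LC}, can be found in \cite{Ad}, \cite{AC} and \cite{HP}. They keep the (local) parameter fixed while passing to the limit. Uniform approximations over infinite-dimensional sets are known for samples of fixed size (\cite{Nu}, \cite{BCLZ}). Their errors are additive, and they fail without enough smoothness \cite{BZ}. In multi-stream detection, asymptotically optimal rules are known for fixed $n$ as false alarms become rare \cite{FS}, and to first order for growing $n$ and Gaussian data \cite{Cha}. We know of no earlier comparison between sequential problems and their Brownian counterparts that is uniform in the set of alternatives.

We show that the number of alternatives plays no role in such a comparison, and that what matters is the number $A$ of \emph{outcomes} of the procedure. For an alarm that may sound at times $0,\ldots,M$ we have $A=M+1$. Let $\log dQ/dP$ be of order $\eps$ and let $1\le q\ll1/\eps$. Then every Brownian procedure has a counterpart for the data, and conversely, such that
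\begin{equation}\label{1.1}
\PP_s(\text{the counterpart gives }a)\le A^{1/q}\,\PP_s(\text{the original gives }a)
\end{equation}
for every outcome $a$ and every scenario $s$. The only price is a factor $1+O(q\eps)$ in the drifts (Theorem 7). Both errors can be made to vanish when $\eps\log A\to0$, and this condition is sharp (Proposition 8). Since \eqref{1.1} is multiplicative, it controls false alarm probabilities however small they are, together with all moments of the delay. It also covers sequential tests, identification of the affected streams, and controlled sampling.

Several ideas in the proof are borrowed. Comparison of experiments over problems with a given number of decisions is due to Torgersen \cite{To}. We replace observations one at a time, as Lindeberg did. This device was combined with a smoothed maximum in \cite{Ch} and \cite{CCK}, and was used in \cite{KXZ} to prove universality of mutual information. Comparison of channels through $\chi^2$ divergences is studied in \cite{MP}. Bounding a third derivative by the second is Bach's form of self-concordance \cite{Ba}, and smoothed Bellman equations are well known \cite{GSP}. The obstacle in a sequential problem is that the smoothing must be repeated at every step, and derivative bounds ordinarily deteriorate each time. The new ingredient is a pair of differential inequalities that survives any number of steps with no loss (Propositions 2 and 3).

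In Section 7 we apply the principle to the problem of \cite{EMP} and obtain the optimal risk and a nearly optimal rule for non-Gaussian streams (Theorem 10). In Section 8 we drop the stream structure. For weak independent observations with any finite number of post-change laws, the optimal risk turns out to be determined by the covariance matrix of the likelihood ratios, up to a relative error free of the dimension (Theorem 12).

\section{Formulation of the problem}

In this section we define weak signals, sequential experiments, and the sense in which two such experiments will be compared.

\medskip

1.\ Let $P$ and $Q$ be distinct equivalent probability measures and put $\ell=dQ/dP$. We call $\mu=(\EE_P(\ell-1)^2)^{1/2}$ the \emph{strength} of the pair $(P,Q)$ and assume that it is finite. The pair is \emph{$\eps$-weak} if
\begin{equation}\label{2.1}
\EE_P\big[(\ell-1)^2e^{|\log\ell|/\eps}\big]\le e\mu^2 .
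\end{equation}
This holds whenever $|\log\ell|\le\eps$. Unbounded examples are given in Section 5. Jensen's inequality for the probability measure $\mu^{-2}(\ell-1)^2dP$ shows that
\begin{equation}\label{2.2}
e^{-K\eps}\mu^2\le\EE_P\big[(\ell-1)^2e^{-K|\log\ell|}\big]\le\EE_P\big[(\ell-1)^2e^{K|\log\ell|}\big]\le e^{K\eps}\mu^2
\end{equation}
for $0\le K\le1/\eps$. In particular an $\eps$-weak pair is $\delta$-weak for every $\delta\ge\eps$.

\medskip

2.\ Let $\cS$ be an arbitrary set of \emph{scenarios}, and fix a finite rooted tree with $A\ge2$ leaves. A \emph{sequential experiment} $\cE$ assigns to each internal node $u$ an observation $Y_u$ (possibly void). Under scenario $s$ these observations are independent, and the law $P^u_s$ of $Y_u$ is equivalent to a reference probability measure $P^u$ not depending on $s$.

A \emph{procedure} starts at the root $o$. On reaching an internal node $u$ it sees $Y_u$ and moves to a child of $u$. The choice may depend on everything seen so far and on independent randomisation. The leaf at which it ends is its \emph{outcome}. We write $\alpha_s(a)$ for the probability of outcome $a$ under scenario $s$ and call $\alpha$ the \emph{operating characteristic}.

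A stopping time with values in $\{0,\ldots,M\}$ is a procedure on a tree with $A=M+1$. If one of $N$ hypotheses must also be named, then $A=(M+1)N$. If the observer may switch at most $j$ times among $J$ sampling designs before stopping, then $\log A=O((j+1)\log(2MJ))$.

\medskip

3.\ Let $\cE$ and $\cE'$ have the same tree and scenarios, and let $\kappa\ge1$. We write $\cE'\succeq_\kappa\cE$ if for every procedure in $\cE$, with operating characteristic $\alpha$, there is a procedure in $\cE'$ whose operating characteristic satisfies
\begin{equation}\label{2.3}
\alpha'_s(a)\le\kappa\,\alpha_s(a)\quad\text{for all }s\in\cS\text{ and all leaves }a .
\end{equation}
The expectation of every non-negative loss then grows by at most the factor $\kappa$ under every scenario. So do all Bayes and minimax risks. Moreover $\alpha_s$ and $\alpha'_s$ differ by at most $\kappa-1$ in total variation.

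\medskip

4.\ We call $\cE$ an \emph{$\eps$-weak stream experiment} if each $Y_u$ consists of finitely many independent variables of the following kind. The variable comes with an $\eps$-weak pair $(P,Q)$, of strength $\mu$ say, and a set $H\subseteq\cS$. Its law is $Q$ if $s\in H$ and $P$ otherwise. The pair and the set may differ from one variable to another. For $\sigma>0$ the \emph{Brownian counterpart} $\cB(\sigma)$ of $\cE$ is obtained by replacing each such variable with one of law
\begin{equation}\label{2.4}
{\cal N}\big(\sigma\mu\,1_H(s),\,1\big),
\end{equation}
that is, with a unit increment of a Brownian motion whose drift is $\sigma\mu$ or $0$. In the detection problem a scenario consists of the change time and the affected group of streams, but any other pattern of changes is allowed. Our problem is to compare $\cE$ with $\cB(\sigma)$ for $\kappa$ and $\sigma$ close to one.

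\section{Measure change}

In this section we pass to the reference measures and reduce \eqref{2.3} to an inequality between two backward recursions.

\medskip

1.\ Let $\EE$ denote expectation under $\PP=\bigotimes_uP^u$. Put $\ell^u_s=dP^u_s/dP^u$, and let $\varPhi^s_v$ be the product of $\ell^u_s$ over the strict ancestors $u$ of $v$. Given a procedure, let $\rho_v$ be the conditional probability, given all the observations, that it visits $v$. Then $\rho_v\ge0$ is a function of the observations at the strict ancestors of $v$, and
\begin{equation}\label{3.1}
\rho_o=1,\qquad \sum_{v\leftarrow u}\rho_v=\rho_u,\qquad \alpha_s(a)=\EE\big[\rho_a\varPhi^s_a\big],
\end{equation}
where $v\leftarrow u$ means that $v$ is a child of $u$. Conversely, each such family $(\rho_v)$ arises from the procedure that moves from $u$ to $v$ with probability $\rho_v/\rho_u$. These families form a convex weak$^*$ compact subset of a finite power of $L^\infty(\PP)$, on which every $\alpha_s(a)$ is affine and continuous.

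\medskip

2.\ Take finitely many scenarios, labelled $1,\ldots,d$, and weights $w_s(a)>0$. Products of vectors will be understood coordinatewise. For $\varphi\in(0,\infty)^d$ set
\begin{equation}\label{3.2}
T_uU(\varphi)=\EE\,U(\varphi\ell^u),\qquad R_a(\varphi)=\sum_{s=1}^dw_s(a)\varphi_s,\qquad R_u=T_u\Big(\min_{v\leftarrow u}R_v\Big).
\end{equation}
Since $\ell^u$ is independent of $(\rho_u,\varPhi_u)$, we have $\EE\sum_{v\leftarrow u}\rho_vR_v(\varPhi_v)\ge\EE\,\rho_uR_u(\varPhi_u)$, with equality if a minimising child is chosen. Hence
\begin{equation}\label{3.3}
\min_\alpha\sum_{s,a}w_s(a)\alpha_s(a)=R_o({\bf1}),
\end{equation}
where the minimum is over all operating characteristics and ${\bf1}=(1,\ldots,1)$. The same objects for $\cE'$ will carry a prime.

\medskip

\textbf{Proposition 1.} \emph{If $R'_o({\bf1})\le\kappa R_o({\bf1})$ for every finite set of scenarios and all positive weights, then $\cE'\succeq_\kappa\cE$.}

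\medskip

\textbf{Proof.} Fix an operating characteristic $\alpha$ of $\cE$ and finitely many scenarios. Restricted to them, the operating characteristics of $\cE'$ form a compact convex set. If this set were disjoint from $\{x:x\le\kappa\alpha\}$, strict separation would give $w\ge0$ with $\min_{\alpha'}\sum w\alpha'>\kappa\sum w\alpha$. The inequality persists when a small positive constant is added to all weights, and this contradicts the hypothesis by \eqref{3.3}. So any finite number of the constraints \eqref{2.3} can be met. Each constraint defines a closed subset of a compact set of procedures, so all of them can be met at once. \qed

\section{Self-concordance}

In this section we smooth the recursion \eqref{3.2} and find a class of functions that the smoothed recursion never leaves. This is the main step of the paper.

\medskip

1.\ Fix $q\ge1$ and put
\begin{equation}\label{4.1}
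r=q+1,\qquad K=18q .
\end{equation}
Let $U:(0,\infty)^d\to(0,\infty)$ be $C^3$. For a point $\varphi$ and a direction $\xi\in[-1,1]^d$ write
\begin{equation}\label{4.2}
g(t)=U\big(\varphi({\bf1}+t\xi)\big),\qquad x=\frac{g'}g,\qquad y=-\frac{g''}g,\qquad z=\frac{g'''}g .
\end{equation}
We say that $U$ belongs to $\cU_q$ if, for every $\varphi$ and $\xi$, the inequalities
\begin{align}
y+rx^2&\le r,\label{4.3}\\
|z|+y^2&\le Ky\label{4.4}
\end{align}
hold at $t=0$. They imply $0\le y\le r$, $|x|\le1$ and $|z|\le Kr$. In particular $U$ is concave, so it grows at most linearly. Only the consequence $|g'''|\le-Kg''$ will be used after this section. The two quadratic terms are there to make the class invariant.

\medskip

\textbf{Proposition 2.} \emph{The class $\cU_q$ contains the linear functions with positive coefficients. If $U\in\cU_q$ and $\ell$ is an integrable random vector in $(0,\infty)^d$, then $\varphi\mapsto\EE\,U(\varphi\ell)$ belongs to $\cU_q$.}

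\medskip

\textbf{Proof.} For such a linear function $y=z=0$ and $|x|\le1$. For $U\in\cU_q$, the bounds on $x,y,z$ and polarisation give $|\varphi^\gamma\partial^\gamma U(\varphi)|\le {\rm const}\cdot U(\varphi)$ for multi-indices $|\gamma|\le3$. The derivatives of $\varphi\mapsto U(\varphi\ell)$ up to order three are therefore bounded by a multiple of $1+|\ell|$, locally uniformly in $\varphi$, and we may differentiate under the expectation. Now \eqref{4.3} and \eqref{4.4} read
\[
-g''+r(g')^2/g\le rg,\qquad |g'''|+(g'')^2/g\le-Kg'' .
\]
Both survive averaging, because $(\EE f)^2/\EE g\le\EE(f^2/g)$. \qed

2.\ We replace the minimum by the function
\begin{equation}\label{4.5}
F(U_1,\ldots,U_m)=\big(U_1^{-q}+\cdots+U_m^{-q}\big)^{-1/q}.
\end{equation}

\textbf{Proposition 3.} \emph{If $U_1,\ldots,U_m\in\cU_q$ then $F(U_1,\ldots,U_m)\in\cU_q$.}

\medskip

\textbf{Proof.} Fix $\varphi$ and $\xi$. Let $g_j,x_j,y_j,z_j$ be the functions \eqref{4.2} for $U_j$, and let $g,x,y,z$ be those for $F(U_1,\ldots,U_m)$. Denote by $\la\,\cdot\,\ra$ the average over $j$ with the probability weights $(g/g_j)^q$. Differentiating \eqref{4.5} gives $x=\la x_j\ra$. Put
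\[
d_j=x_j-x,\qquad v=\la d_j^2\ra,\qquad \bar y=\la y_j\ra,\qquad \omega=\la(y_j-\bar y)^2\ra .
\]
From the definitions,
\[
\la f_j\ra'=\la f_j'\ra-q\la d_jf_j\ra,\qquad x_j'=-y_j-x_j^2,\qquad y_j'=-z_j-x_jy_j ,
\]
and the last two identities also hold without the index. Thus $x'=-\bar y-x^2-rv$, which means that
\begin{equation}\label{4.6}
y=\bar y+rv .
\end{equation}
Using $\la d_j\ra=0$ and $\la d_jx_j^2\ra=\la d_j^3\ra+2xv$ we get further
\[
\bar y'=-\la z_j\ra-x\bar y-r\la d_jy_j\ra,\qquad v'=-2\la d_jy_j\ra-(r+1)\la d_j^3\ra-4xv .
\]
Since $z=-y'-xy$, this yields
\begin{equation}\label{4.7}
z=\la z_j\ra+3r\la d_jy_j\ra+r(r+1)\la d_j^3\ra+3rxv .
\end{equation}

Now set $t=0$. By \eqref{4.6} we have $y+rx^2=\la y_j+rx_j^2\ra\le r$, which is \eqref{4.3}. In particular $0\le\bar y\le y\le r$, and so
\[
y^2-\bar y^2=rv(y+\bar y)\le2r^2v .
\]
Averaging \eqref{4.4} for the $U_j$ gives $\la|z_j|\ra+\bar y^2\le K\bar y-\omega$. We also have $|\la d_jy_j\ra|\le\sqrt{v\omega}$, $|d_j|\le2$ and $|x|\le1$. Inserting these bounds in \eqref{4.7} we obtain
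\begin{align*}
|z|+y^2&\le K\bar y-\omega+3r\sqrt{v\omega}+(4r+5)\,rv\\
&\le K\bar y+\big(\tfrac{25}4r+5\big)\,rv\ \le\ K(\bar y+rv)=Ky ,
\end{align*}
where we used $3r\sqrt{v\omega}-\omega\le\frac94r^2v$ and $\frac{25}4(q+1)+5\le18q$. \qed

3.\ The comparison of two sequential experiments can now be made one node at a time.

\medskip

\textbf{Proposition 4.} \emph{Suppose that $T'_uU\le T_uU$ for every finite set of scenarios, every internal node $u$ and every $U\in\cU_q$. Then $\cE'\succeq_\kappa\cE$ with $\kappa=A^{1/q}$.}

\medskip

\textbf{Proof.} Fix finitely many scenarios and positive weights. Define $U_a=R_a$ at the leaves and
\begin{equation}\label{4.8}
U_u=T_uF_u,\qquad F_u=F(U_v:v\leftarrow u)
\end{equation}
at the internal nodes. All these functions lie in $\cU_q$ by Propositions 2 and 3. Since $F$ does not exceed the minimum, $U_u\le R_u$.

Let $A_u$ be the number of leaves of the subtree rooted at $u$. We claim that $R'_u\le A_u^{1/q}U_u$. This is clear at the leaves. Assume it for the children of $u$ and let $f=\min_{v\leftarrow u}R'_v$. Then $U_v^{-q}\le A_vf^{-q}$ for each child $v$, and summing over $v$ gives $f\le A_u^{1/q}F_u$. Therefore
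\[
R'_u=T'_uf\le A_u^{1/q}\,T'_uF_u\le A_u^{1/q}\,T_uF_u=A_u^{1/q}U_u .
\]
At the root we get $R'_o\le A^{1/q}R_o$, and Proposition 1 applies. \qed

\section{Single observations}

In this section we show that the action of one weak observation on $\cU_q$ is governed by its strength.

\medskip

1.\ Fix $H\subseteq\{1,\ldots,d\}$. For $t>0$ let $\varphi(t)$ be the vector $\varphi$ with its coordinates in $H$ multiplied by $t$. An observation that has law $Q$ on $H$ and $P$ off $H$ acts by $TU(\varphi)=\EE_PU(\varphi(\ell))$. Let $T'$ be the operator of another pair $(P',Q')$ with the same $H$.

\medskip

\textbf{Proposition 5.} \emph{Suppose that both pairs are $\delta$-weak, that $K\delta\le1$, and that their strengths satisfy $\mu'\ge e^{K\delta}\mu$. Then $T'U\le TU$ for all $U\in\cU_q$.}

\medskip

\textbf{Proof.} Let $g(t)=U(\varphi(t))$ and $f=-g''\ge0$. Inequality \eqref{4.4} at the point $\varphi(t)$ in the direction $1_H$ gives $t|f'(t)|\le Kf(t)$. By Gronwall's lemma,
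\[
f(1)e^{-K|\log t|}\le f(t)\le f(1)e^{K|\log t|}\qquad(t>0).
\]
As $\EE_P\ell=1$, Taylor's formula shows that $(U-TU)(\varphi)=\EE_P\int_1^\ell(\ell-t)f(t)\,dt$, and likewise for $T'$. In the range of integration $|\log t|\le|\log\ell|$. Applying \eqref{2.2} to both pairs we conclude that
\[
(U-TU)(\varphi)\le\tfrac12f(1)\,e^{K\delta}\mu^2\le\tfrac12f(1)\,e^{-K\delta}(\mu')^2\le(U-T'U)(\varphi).
\]
\qed

2.\ To use this with a Gaussian pair we need two elementary facts. Let $Z$ be standard normal and define $C_0\ge1$ by $e^{C_0}=\EE[(1+|Z|)^2e^{3(1+|Z|)}]$.

\medskip

\textbf{Proposition 6.} \emph{{\rm(i)} An $\eps$-weak pair with $\eps\le1/10$ has strength at most $3\eps$. {\rm(ii)} For $0<b\le1$ the pair $({\cal N}(0,1),{\cal N}(b,1))$ is $C_0b$-weak, and its strength lies between $b$ and $be^{b^2/2}$.}

\medskip

\textbf{Proof.} (i) Splitting according to whether $|\log\ell|\le2\eps$ and using \eqref{2.1}, we get $\mu^2\le(e^{2\eps}-1)^2+\mu^2/e$, which gives the bound.

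(ii) Here $\mu^2=e^{b^2}-1$ and $|\log\ell|\le b(1+|Z|)$. Since $|\ell-1|\le|\log\ell|\,e^{|\log\ell|}$, we have $\EE[(\ell-1)^2e^{|\log\ell|/b}]\le e^{C_0}b^2\le e^{C_0}\mu^2$. Jensen's inequality, used as in \eqref{2.2}, gives \eqref{2.1} with $\eps=C_0b$. \qed

The argument in (ii) works in any one-parameter exponential family near an interior value of the natural parameter. A small shift $b$ of that parameter produces an $O(|b|)$-weak pair. This covers changes in a Bernoulli probability, a Poisson mean, an exponential rate or a Gaussian variance.

\section{Invariance principle}

In this section we prove the main theorem and show that its range of validity is best possible.

\medskip

1.\ Put $C_1=170\,C_0$, a universal constant.

\medskip

\textbf{Theorem 7 (Invariance principle).} \emph{Let $\cE$ be an $\eps$-weak stream experiment with $A$ outcomes. Let $q\ge1$ be such that $\eta=C_1q\eps\le1$, and put $\kappa=A^{1/q}$. Then}
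\begin{equation}\label{6.1}
\cB(e^{\eta})\ \succeq_\kappa\ \cE\ \succeq_\kappa\ \cB(e^{-\eta}).
\end{equation}
\emph{In particular, if $\Delta=\sqrt{\eps\log A}\le1/C_1$, then \eqref{6.1} holds with $\eta=C_1\Delta$ and $\kappa=e^\Delta$.}

\medskip

\textbf{Proof.} Consider one variable of $\cE$. Its strength $\mu$ is at most $3\eps$, so the drifts $e^{\pm\eta}\mu$ are at most $9\eps\le1$. By Proposition 6 the original pair and both Gaussian pairs are $\delta$-weak with $\delta=9C_0\eps$. Note that $K\delta=\eta-8C_0q\eps\le1$. The Gaussian pair with drift $e^\eta\mu$ has strength at least $e^{K\delta}\mu$. The one with drift $e^{-\eta}\mu$ has strength at most $e^{-\eta+9\eps^2/2}\mu\le e^{-K\delta}\mu$. By Proposition 5 the three operators of this variable are ordered on $\cU_q$ in the required way.

The operator of a node is the composition of the operators of its variables. Each of these is monotone and preserves $\cU_q$, so the ordering passes to compositions: $T'_1T'_2U\le T'_1T_2U\le T_1T_2U$. Proposition 4 now gives \eqref{6.1}. For the last claim take $q=\Delta/\eps\ge1$. \qed

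No restriction has been placed on the set of scenarios, the number of streams, or the number of observations taken between two decisions.

\medskip

2.\ Both $e^\eta$ and $\kappa$ tend to one when $\eps\log A\to0$. If $\eps\log A$ has a positive limit, however small, the conclusion fails already for stopping rules. It fails even if the Brownian drift is reduced by a large constant factor.

\medskip

\textbf{Proposition 8.} \emph{Let $b>0$ and $0<\sigma\le1$. There exist $\kappa>1$ and $2\eps$-weak stream experiments $\cE_\eps$, with $\eps\log A\to b$ as $\eps\to0$, such that $\cE_\eps\succeq_\kappa\cB_\eps(\sigma)$ is false for all small $\eps$.}

\medskip

\textbf{Proof.} Let $P$ be uniform on $\{-1,1\}$ and $\ell(x)=1+\eps x$, so that $\mu=\eps$. Put $\gamma=\sigma^2b/4$. A single stream is cut into $A=\lceil e^{b/\eps}\rceil$ blocks of $t=\lceil\gamma/\eps\rceil$ observations. A scenario is the set of blocks in which the law is $Q$, and all scenarios have equal prior probability. The observer must stop at the end of some block, and loses one unit if the law in that block was $P$. The posterior probability of this is $1/(1+L)$, where $L$ is the likelihood ratio of the block.

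In $\cE_\eps$ we always have $L\le e^{\eps t}$, so every procedure has risk at least $1/(1+e^\gamma)-o(1)$. In $\cB_\eps(\sigma)$ stop at the first block whose sum exceeds $\sqrt{t\log A}$, or at the last block if there is none. Such a block exists with probability tending to one, because $A\,\PP(Z>\sqrt{\log A})\to\infty$. For that block
\[
\log L\ge\sigma\eps\sqrt{t\log A}-\sigma^2\eps^2t/2\longrightarrow\sigma\sqrt{\gamma b}=2\gamma .
\]
The risk is thus at most $1/(1+e^{2\gamma})+o(1)$. Any $\kappa$ strictly between $1$ and $(1+e^{2\gamma})/(1+e^\gamma)$ will do. \qed

\section{Quickest detection}

In this section we return to the problem of \cite{EMP} and transfer its value and its optimal rule to non-Gaussian streams.

\medskip

1.\ Let the affected group $\beta$ range over a list of $N$ non-empty subsets of $\{1,\ldots,n\}$, for example all subsets of size $k$, with probabilities $p_i>0$. Fix $\lambda>0$ and $0<c<1$. Let $\pi\in[0,1]^N$ satisfy $|\pi|=\sum_i\pi_i\le1$. Under $\PP_\pi$ the event $\{\theta=0,\beta=i\}$ has probability $\pi_i$. Given $\theta>0$, the time $\theta$ is exponential with rate $\lambda$, and $\beta$ is independent of it with law $p$. The \emph{risk} of a (randomised) stopping time $\tau$ is
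\begin{equation}\label{7.1}
\PP_\pi(\tau<\theta)+c\,\EE_\pi(\tau-\theta)^+ .
\end{equation}

In the \emph{data problem} each stream gives one observation at each time $m=1,2,\ldots$ Given $(\theta,\beta)$ the observations are independent, with law $Q$ if the stream is in $\beta$ and $m>\theta$, and with law $P$ otherwise. The pair $(P,Q)$ is $\eps$-weak and has strength $\mu$. We write $V_*(\pi)$ for the infimum of \eqref{7.1} over stopping times with values in $\{0,1,\ldots\}$.

In the \emph{Brownian problem} we observe an $n$-dimensional Brownian motion $X$ whose coordinates in $\beta$ acquire drift $\mu$ at time $\theta$. We write $V(\pi)=V(\pi;\mu)$ for its value. Let $\EE^\infty$ refer to the model without change, and set
\begin{equation}\label{7.2}
L^i_t=\prod_{j\in i}e^{\mu X^j_t-\mu^2t/2},\qquad \varPhi^i_t=e^{\lambda t}L^i_t\Big(\frac{\pi_i}{p_i(1-|\pi|)}+\lambda\int_0^t\frac{ds}{e^{\lambda s}L^i_s}\Big)
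\end{equation}
for $|\pi|<1$. (If $|\pi|=1$ both values are zero.) A change of measure turns \eqref{7.1} into
\[
(1-|\pi|)\Big(1+\EE^\infty\!\int_0^\tau e^{-\lambda t}\Big(c\sum_ip_i\varPhi^i_t-\lambda\Big)dt\Big).
\]
This stopping problem is solved in \cite{EMP} for every starting point of $\varPhi$. We use two facts from Sections 6 and 9 of that paper. The first entry time $\tau_D$ of $\varPhi$ into a closed set $D$ is optimal. If $\varphi\in D$ and $\psi\ge\varphi$ coordinatewise, then $\psi\in D$.

\medskip

2.\ From now on put
\begin{equation}\label{7.3}
M=\lceil\lambda^{-1}\log(1/c)\rceil,\qquad A=M+1 .
\end{equation}
Replacing $\tau$ by $\tau\wedge M$ adds at most $\PP_\pi(\theta>M)\le c$ to the risk. Let $G(\pi;\mu)$ be the value of the data problem for the pair $({\cal N}(0,1),{\cal N}(\mu,1))$ when stopping times are bounded by $M$.

\medskip

\textbf{Proposition 9.} \emph{For all $\mu>0$ and $\eta\ge0$ we have}
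\begin{gather}
V(\pi;e^{-\eta}\mu)\le e^{4\eta}\,V(\pi;\mu),\label{7.4}\\
V(\pi;\mu)-c\le G(\pi;\mu)\le V(\pi;\mu)+3c .\label{7.5}
\end{gather}

\textbf{Proof.} By Brownian scaling the parameters $(\mu,\lambda,c)$ and $(e^{-\eta}\mu,e^{-2\eta}\lambda,e^{-2\eta}c)$ give the same value. Raising the rate from $e^{-2\eta}\lambda$ to $\lambda$ multiplies the prior density of $\theta$ by at most $e^{2\eta}$. Raising the cost from $e^{-2\eta}c$ to $c$ multiplies the loss by at most $e^{2\eta}$. This proves \eqref{7.4}.

For the upper bound in \eqref{7.5}, let $X^\circ$ be driven by the same noise as $X$ but acquire its drift at $\lfloor\theta\rfloor$. The unit increments of $X^\circ$ are the observations in the Gaussian data problem, and the rest of the path can be simulated with independent Brownian bridges. The coordinates of $X^\circ-X$ are non-decreasing and vanish on $[0,\lfloor\theta\rfloor]$. By \eqref{7.2} and the monotonicity of $D$ we have $\tau_D(X^\circ)\le\tau_D(X)$. Take $\tau=\lceil\tau_D(X^\circ)\rceil+1\le\tau_D(X)+2$. If $\tau<\theta$ then $\tau_D(X^\circ)<\lfloor\theta\rfloor$, and hence $\tau_D(X)=\tau_D(X^\circ)<\theta$. So $\tau$ has risk at most $V+2c$, and truncation at $M$ adds at most $c$.

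For the lower bound, write the risk of $\tau\le M$ in the Gaussian data problem as $\EE^\infty[g_\tau+c\sum_{m<\tau}I_m]$. Here $g_m=\PP_\pi(\theta>m)$, and $I_m$ is the integral over the prior of $1\wedge(m+1-\theta)^+$ times the likelihood ratio of $(\theta,\beta)$ at time $m$. Thus $I_m$ is non-decreasing in each observation. By backward induction the same is true of
\[
S_M=g_M,\qquad S_m=\min\big\{g_m,\ cI_m+\EE^\infty(S_{m+1}\,|\,{\cal F}_m)\big\}.
\]
The optimal time $\tau=\min\{m:S_m=g_m\}$ is therefore non-increasing in each observation. Now put $Y_m=X_{m+1}-X_m$ for $m\ge1$. The sequence $Y$ arises from a sample $Y^\circ$ of the Gaussian data problem by adding a non-negative vector at the single index $m=\lfloor\theta\rfloor$ (if $\theta\ge1$). Hence $\tau(Y)\le\tau(Y^\circ)$. If $\tau(Y)+1<\theta$ then $\tau(Y)<\lfloor\theta\rfloor$, so that $\tau(Y^\circ)=\tau(Y)<\theta$. Consequently the stopping time $\tau(Y)+1$ of $X$ has risk at most $G+c$. \qed

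3.\ Let $\varPi^i_m=\PP_\pi(\theta\le m,\,\beta=i\,|\,{\cal F}_m)$ be the posterior probabilities in the data problem. In terms of posterior probabilities, the Brownian stopping set is $\{\pi:1-|\pi|\le V(\pi)\}$.

\medskip

\textbf{Theorem 10.} \emph{There are universal constants $\Delta_0,C_2,C_3>0$ such that the following holds whenever $\Delta=\sqrt{\eps\log A}\le\Delta_0$. For every $n$, every list of subsets, and all $p$ and $\pi$,}
\begin{equation}\label{7.6}
|V_*(\pi)-V(\pi)|\le C_2\big(\Delta V(\pi)+c\big).
\end{equation}
\emph{Moreover, in the data problem the stopping time}
\begin{equation}\label{7.7}
\tau_*=\min\big\{m\ge0:\ 1-|\varPi_m|\le(1+C_2\Delta)V(\varPi_m)+C_2c\big\}
\end{equation}
\emph{has risk at most $(1+C_3\Delta)V_*(\pi)+C_3c$.}

\medskip

\textbf{Proof.} Apply Theorem 7 with the scenarios $(\theta,\beta)$, the stopping times bounded by $M$, and $\eta=C_1\Delta$. Together with Proposition 9 and the remark after \eqref{7.3}, it gives
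\begin{align*}
V_*(\pi)&\le e^\Delta G(\pi;e^{-\eta}\mu)\le e^\Delta\big(e^{4\eta}V(\pi)+3c\big),\\
V(\pi)&\le e^{4\eta}\big(G(\pi;e^\eta\mu)+c\big)\le e^{4\eta}\big(e^\Delta(V_*(\pi)+c)+c\big).
\end{align*}
These inequalities imply \eqref{7.6}. We decrease $\Delta_0$ so that $C_2\Delta_0\le1/2$.

The sequence $\varPi$ is a Markov chain. With $f(\pi)=c\,\EE_\pi(1-\theta)^+$, the risk of a finite stopping time $\tau$ equals $\EE_\pi[1-|\varPi_\tau|+\sum_{m<\tau}f(\varPi_m)]$, and $V_*$ satisfies the Wald--Bellman equation (see \cite{Sh2})
\[
V_*(\pi)=\min\big\{1-|\pi|,\ f(\pi)+\EE_\pi V_*(\varPi_1)\big\}.
\]
Since $\EE_\pi(1-|\varPi_m|)\to0$, the time $\tau_*$ is almost surely finite. For $m<\tau_*$ we have $V_*(\varPi_m)<1-|\varPi_m|$ by \eqref{7.6}. Hence $V_*(\varPi_m)+\sum_{j<m}f(\varPi_j)$ is a martingale when stopped at $\tau_*$, and Fatou's lemma gives
\[
\EE_\pi\Big[V_*(\varPi_{\tau_*})+\sum_{m<\tau_*}f(\varPi_m)\Big]\le V_*(\pi).
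\]
Finally \eqref{7.6} and \eqref{7.7} show that $1-|\varPi_{\tau_*}|\le(1+C_3\Delta)V_*(\varPi_{\tau_*})+C_3c$ for a universal $C_3$. The last two inequalities yield the bound on the risk. \qed

The term $c$ in \eqref{7.6} is the cost of one sampling period. The quantity $\log A$ is about $\log(1/\lambda)+\log\log(1/c)$. Thus if $1/\lambda$ and $\log(1/c)$ are at most polynomial in $1/\eps$, the relative error is $O(\sqrt{\eps\log(1/\eps)})$, uniformly in $n$ and $k$.

\section{General case}

So far each observation has had only two possible laws. In this section we allow any number of them, first for Poisson observations and then for independent sampling.

\medskip

1.\ Suppose that each internal node $u$ carries a finite measure $\nu_u$ on a standard Borel space and measurable functions $\xi^u_s$, $s\in\cS$, with $|\xi^u_s|\le\eps\le1/2$. In the experiment ${\cal P}$ the observation $Y_u$ is a Poisson point process with intensity $(1+\xi^u_s)\nu_u$. In the experiment ${\cal W}(\sigma)$ it is a Gaussian white noise on $L^2(\nu_u)$ shifted by $\sigma\xi^u_s$.

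\medskip

\textbf{Theorem 11.} \emph{For every $q\ge1$, and with $\kappa=A^{1/q}$ where $A$ is the number of outcomes,}
\begin{equation}\label{8.1}
{\cal W}(e^{18q\eps})\ \succeq_\kappa\ {\cal P}\ \succeq_\kappa\ {\cal W}(e^{-18q\eps}).
\end{equation}

\textbf{Proof.} Fix a node, $d$ scenarios and $U\in\cU_q$. Write $\nu=\nu_u$ and $\xi=(\xi^u_1,\ldots,\xi^u_d)$. Replacing $\nu$ by $t\nu$ embeds the likelihood ratio vectors of ${\cal P}$ and ${\cal W}(\sigma)$ in martingales $L_t$ and $\tilde L_t$, $0\le t\le1$, which we take to be independent. They have independent stationary multiplicative increments and moments of all orders. Their generators are ${\cal J}$ and $\sigma^2{\cal G}$, where
\begin{align*}
{\cal J}U(\varphi)&=\int\big(U(\varphi+\varphi\xi)-U(\varphi)-DU(\varphi)[\varphi\xi]\big)\,d\nu,\\
{\cal G}U(\varphi)&=\frac12\int D^2U(\varphi)[\varphi\xi,\varphi\xi]\,d\nu .
\end{align*}
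For a fixed value of $\xi$ let $g(t)=U(\varphi({\bf1}+t\xi))$, $0\le t\le1$. The coordinates of $\xi/({\bf1}+t\xi)$ are at most $2\eps$ in absolute value, so \eqref{4.4} at the point $\varphi({\bf1}+t\xi)$ gives $|g'''|\le-2K\eps\,g''$. Hence $g''(t)$ lies between $e^{2K\eps}g''(0)$ and $e^{-2K\eps}g''(0)$. Taylor's formula now yields
\begin{equation}\label{8.2}
e^{2K\eps}\,{\cal G}U\le{\cal J}U\le e^{-2K\eps}\,{\cal G}U\le0 .
\end{equation}
The functions $\varphi_i\partial_iU$, ${\cal G}U$ and ${\cal J}U$ are continuous and grow at most linearly. Applying It\^o's formula to each of the two martingales we get
\[
\frac d{dt}\,\EE\,U(\varphi L_t\tilde L_{1-t})=\EE\,({\cal J}U-\sigma^2{\cal G}U)(\varphi L_t\tilde L_{1-t}).
\]
By \eqref{8.2} this is non-positive for $\sigma=e^{-K\eps}$ and non-negative for $\sigma=e^{K\eps}$. Integrate over $[0,1]$ and apply Proposition 4. \qed

2.\ Consider now the detection problem for a sequence of observations in an arbitrary standard Borel space. Let $\theta$ be exponential with rate $\lambda$, and let $\beta\in\{1,\ldots,N\}$ be independent of $\theta$ with law $p$. Given $(\theta,\beta)$ the observations are independent. The $m$-th one has law $P$ if $m\le\theta$ and law $Q_\beta=(1+\xi_\beta)P$ if $m>\theta$, where $|\xi_i|\le\eps$ for all $i$. Let $V_*$ be the infimum of the risk \eqref{7.1}. Choose vectors $h_1,\ldots,h_N\in{\mathbb R}^N$ with
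\begin{equation}\label{8.3}
h_i\cdot h_j=\int\xi_i\xi_j\,dP .
\end{equation}
Let $V$ be the infimum of \eqref{7.1} for a Brownian motion in ${\mathbb R}^N$ that acquires drift $h_\beta$ at time $\theta$. We keep the notation \eqref{7.3}.

\medskip

\textbf{Theorem 12.} \emph{There are universal constants $\Delta_1,C_4>0$ such that if $\lambda,c\in(0,\eps]$ and $\Delta=(\eps\log A)^{1/3}\le\Delta_1$, then}
\begin{equation}\label{8.4}
\Big|\frac{V_*}V-1\Big|\le C_4\,\Delta
\end{equation}
\emph{for every $N$, every $p$, and all such laws $P,Q_1,\ldots,Q_N$.}

\medskip

\textbf{Proof.} For small $\Delta_1$ we have $1/A\le\eps\le\Delta\le1/3$. We use Theorem 11 with $q=\Delta/\eps$, so that $18q\eps=18\Delta$ and $A^{1/q}\le e^\Delta$. The proof of \eqref{7.4} applies to any list of drift vectors. Also, shrinking all drifts by a common factor cannot lower the value, since this can be achieved by adding noise.

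For $\rho>0$ let ${\cal P}_\rho$ be the detection problem in which points arrive in time according to a Poisson process of rate $\rho$. They carry independent marks, with law $P$ before $\theta$ and $Q_\beta$ after $\theta$. The intensity is $(1+\xi_\beta(x)1_{\{t>\theta\}})\,\rho\,dt\,P(dx)$. In the corresponding experiment ${\cal W}(\sigma)$, only the component of the noise along the span of $\xi_1,\ldots,\xi_N$ depends on the scenario. By \eqref{8.3}, observing it is equivalent to observing a Brownian motion that acquires drift $\sigma\sqrt\rho\,h_\beta$ at time $\theta$.

\smallskip

(i) \emph{A lower bound on the risk.} Let $j=\lceil1/\eps\rceil$ and let $\tau$ be any stopping time of the data. Given $\theta=t$, the event $\{\tau<t+j\}$ involves at most $j$ post-change observations. Its probability is thus at most $(1+\eps)^j\,\PP^\infty(\tau<t+j)$. Integrating over $t$ gives
\[
\PP(\tau<\theta+j)\le(1+\eps)^je^{\lambda j}\,\PP(\tau<\theta)\le e^4\,\PP(\tau<\theta).
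\]
Also $\PP(\tau\ge\theta+j)\le\eps\,\EE(\tau-\theta)^+$. Adding the two bounds and using $c\le\eps$ we find that
\begin{equation}\label{8.5}
c/\eps\le56\,V_* .
\end{equation}

(ii) \emph{From the data to Brownian motion.} Take $\rho=\lambda/(e^\lambda-1)\in[e^{-\lambda},1]$. Let $t_1<t_2<\cdots$ be the arrival times in ${\cal P}_\rho$, put $t_0=0$, and let $\zeta$ be the number of arrivals before $\theta$. Then $\PP(\zeta\ge m)=e^{-\lambda m}$. So $\zeta$, $\beta$ and the marks have the same joint law as $\lfloor\theta\rfloor$, $\beta$ and the data. Apply a stopping time $\tau$ of the data to the marks, and stop at $t_\tau$. The false alarm probability is unchanged. The arrival times after $\theta$, measured from $\theta$, are independent of $\zeta$ and the marks, so the expected delay is $\rho^{-1}\EE(\tau-\zeta)^+$. The value of ${\cal P}_\rho$ is therefore at most $e^\lambda(V_*+c)$. Rounding up to an integer and truncating at $M$ adds at most $2c$ and leaves $A$ outcomes. Theorem 11 and \eqref{7.4} give
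\begin{equation}\label{8.6}
V\le e^{73\Delta}\big(e^\lambda(V_*+c)+2c\big).
\end{equation}

(iii) \emph{From Brownian motion to the data.} Take $\rho=1-\Delta$ and $J=\lceil4\Delta^{-2}\log A\rceil$, so that $\eps J\le5\Delta$. By \eqref{7.4} the Brownian problem with drifts $e^{-18\Delta}\sqrt\rho\,h_i$ has value at most $e^{76\Delta}V$. Round its stopping times up to multiples of $J$ and truncate them at $J\lceil M/J\rceil$. At most $A$ outcomes remain. By Theorem 11 the infimum of the risk in ${\cal P}_\rho$ over stopping times with these values is at most
\[
e^\Delta\big(e^{76\Delta}V+cJ+c\big).
\]

Such a stopping time can be run on the data as follows. In each of the $\lceil M/J\rceil$ time blocks of length $J$, simulate Poisson arrivals of rate $\rho$ conditioned to be at most $J$ in number. Use the first observations of that block as their marks. We compare the resulting law with that in ${\cal P}_\rho$, for fixed $(\theta,\beta)$. By Chernoff's bound a block has more than $J$ arrivals with probability at most $e^{-\Delta^2J/2}\le A^{-2}$. The density of the simulated arrival times with respect to the true ones is thus at most $(1-A^{-2})^{-M}\le e^{2\Delta}$. Given the arrival times, the marks have the correct law in every block except the one containing $\theta$. There the density is at most $(1-\eps)^{-J}\le e^{10\Delta}$. As the loss is non-negative, it follows that
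\begin{equation}\label{8.7}
V_*\le e^{13\Delta}\big(e^{76\Delta}V+6\Delta\,c/\eps\big).
\end{equation}

By \eqref{8.5} the terms containing $c$ in \eqref{8.6} and \eqref{8.7} are bounded by a universal multiple of $\Delta V_*$. This gives \eqref{8.4} when $\Delta_1$ is small enough. \qed

\textbf{Remark 13.} Step (iii) uses the fact that the post-change law stays the same over a block, and some condition of this kind is needed. Suppose that $t$ observations with values $\pm1$ either all have mean zero, or have means $\pm\eps$ with independent random signs. The two hypotheses give the same law. Their Gaussian counterparts have variances $1$ and $1+\eps^2$, and can be told apart once $t\gg\eps^{-4}$. We also point out that Proposition 8 concerns the general principle. It does not decide whether the factor $\log A$ is needed in Theorems 10 and 12, and we do not claim that the exponents $1/2$ and $1/3$ there are optimal.

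\end{document}
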